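\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\G{\mathbb G}
\def\F{\mathcal F}
\def\W{\mathcal W}
\def\B{\mathcal B}
\def\cP{\mathcal P}
\def\one{\mathbf 1}
\def\ve{\varepsilon}
\def\vt{\vartheta}
\def\tri{$\blacktriangleright$\ }
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\title{\bf Exact Wasserstein asymptotics for the occupation measure of ergodic SDEs driven by fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pag\`es and Panloup recently bounded the Wasserstein distance between the occupation measure $\nu_t$ and the invariant distribution $\nu$ of an SDE with additive fractional noise and almost monotone drift. We find the true rate, for every Hurst index $H$, every dimension $d$ and every Lipschitz drift which contracts at large distances. Set $D=\max(2,\frac1{1-H},d-\frac1H)$. For $1\le p<D$, $\W_p(\nu_t,\nu)$ is of exact order $t^{-1/D}$, with an extra factor $\sqrt{\log t}$ when $d=2+\frac1H$. For $p\ge D$ the rate is $t^{-1/p+o(1)}$. For $p<D$ and outside one critical dimension, we also identify the limit. Depending on the regime, it is a negative Sobolev norm of a Gaussian field, a norm of the driving noise, or a constant of Zador type.
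\end{abstract}

\section{Introduction}

This paper determines how fast the occupation measure $\nu_t=\frac1t\int_0^t\delta_{X_s}ds$ of a solution to
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+\sigma\,dB_t
\end{equation}
approaches the invariant distribution $\nu$, when $B$ is an $\R^d$-valued fractional Brownian motion (fBm) with Hurst index $H\in(0,1)$. The error is measured by the Wasserstein distance: for $p\ge1$ and two measures of equal mass, $\W_p^p(\mu,\mu')$ is the infimum of $\int|x-y|^pd\pi$ over their couplings $\pi$.

For independent samples, general non-asymptotic bounds are given in \cite{DSS,FG}. Pag\`es and Panloup \cite{PP} carried this method over to processes which need not be Markovian. For \eqref{sde}, with a drift which contracts outside a ball and whose expansion inside the ball is small enough, they obtain
\begin{equation}\label{old}
\|\W_p(\nu_t,\nu)\|_p\lesssim t^{-(1-H)(\frac1{2p}\wedge\frac1d)+\ve}.
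\end{equation}
They improve this for the one-dimensional fractional Ornstein--Uhlenbeck process, and they give no lower bound.

Sharp rates are known for diffusions on compact spaces \cite{WZ,WWZ}; see \cite{SWWZ} for upper bounds for Markov processes on $\R^d$. The closest non-Markovian result is due to Huesmann, Mattesini and Trevisan \cite{HMT}. They found the order of $\W_p$ for the fBm itself on the torus, with a transition at $d=2+\frac1H$, and they raised the questions of non-compact state spaces and of the existence of limits. Their Fourier computations use the Gaussian character of the process, which is lost in \eqref{sde}. In high dimension, Mariani and Trevisan \cite{MT} bounded the renormalized cost of Brownian motion on the torus from above by a constant attached to Brownian interlacements.

Our results are of the following three types.

\smallskip
\noindent$\bullet$ A general criterion bounds $\|\W_p(\nu_t,\nu)\|_p$ for a stationary process in terms of two indices, one for its local roughness and one for its memory (Theorem~\ref{crit}).

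\noindent$\bullet$ The criterion applies to \eqref{sde} with no smallness condition on the drift, and the resulting bound is optimal (Theorems~\ref{check} and~\ref{order}). The exponent in \eqref{old} has to be replaced by
\[
\frac12\wedge(1-H)\wedge\frac1{(d-1/H)_+}\wedge\frac1p .
\]
The four terms come from the central limit theorem, the memory, the dimension of the path and the tails of $\nu$. This exponent is always strictly larger than the one in \eqref{old}. For $H=\frac14$, $d=5$ and $p=1$, it is $\frac12$ instead of $\frac3{20}$.

\noindent$\bullet$ When one of the first three terms is strictly the smallest, the renormalized distance has a limit, which we identify (Theorem~\ref{limit}).

\smallskip
The main obstacle is that the conditional laws of $X$ converge only at the rate $t^{H-1}$. We estimate instead the influence of a single unit of noise, which decays like $t^{H-3/2}$. To this end we extract from $B$ independent components which are localized in time. Given the rest of the noise, $X$ becomes a Markov chain, with estimates that are uniform in the conditioning.

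Several classical ideas are used along the way: martingale projections \cite{Han}, the Maurey--Pisier rotation \cite{Pis}, Wang's passage from Harnack inequalities to hypercontractivity \cite{Wan}, the comparison of $\W_p$ with negative Sobolev norms \cite{AST,Led}, and the local weak limits of Aldous \cite{Ald}. Lemma~\ref{reduc} is a reduction principle in the spirit of \cite{DT}.

Section~\ref{s2} contains the statements. The criterion is proved in Section~\ref{s3} and checked for \eqref{sde} in Section~\ref{s4}. Section~\ref{s5} deals with the lower bounds and Section~\ref{s6} with the limits.

\paragraph{Notation}
$\bullet$ $\|\cdot\|_m$ is the norm of $L^m(\P)$, and $p'$ is the conjugate exponent of $p$.

\noindent$\bullet$ The positive constants $c,C$ may change from line to line, and $A\lesssim A'$ means $A\le CA'$. In an exponent, $\ve$ is an arbitrarily small positive number. It may also change from line to line, and the constants may depend on it.

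\noindent$\bullet$ The letter $Q$ always denotes a cube $z+[0,1)^d$ with $z\in\mathbb Z^d$, and $Q_0=[0,1)^d$. We set $[f]=\sup_Q\int_Q|f|dx$. The $M$-neighbourhood of a set $A$ is $A^M$.

\noindent$\bullet$ For a linear functional $\lambda$, $\|\lambda\|_{-1,p}=\sup\{\lambda(\varphi):\varphi\in C_c^\infty(\R^d),\ \|\nabla\varphi\|_{L^{p'}(\nu)}\le1\}$.

\section{Main results}\label{s2}

\subsection{A general criterion}

Let $(X_t)_{t\in\R}$ be a continuous stationary process with marginal $\nu$, adapted to a filtration $(\F_t)$ which is stationary under the same flow. For $j\in\mathbb Z$, set $\cP_j=\E[\,\cdot\,|\F_j]-\E[\,\cdot\,|\F_{j-1}]$. Given $H,K\in(0,1)$ with $K\ne\frac12$, we consider three assumptions.

\smallskip
\noindent$\mathbf{(G)}$ (Geometry.) $\nu$ has moments of all orders and a positive density $\rho$. Moreover:
\begin{itemize}
\item[$(i)$] for all $M>0$ and $\ve\in(0,1)$, $\rho(y)\le C_{M,\ve}\,\rho(x)^{1-\ve}$ whenever $|x-y|\le M$;
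\item[$(ii)$] for some $M>0$, $\nu(A^M)\ge\frac32\nu(A)$ for every Borel set with $\nu(A)\le\frac12$.
\end{itemize}

\noindent$\mathbf{(L}_H\mathbf)$ (Local behaviour.) For all $u>0$ and Borel $f\ge0$, $\E[f(X_u)|\F_0]\le C(u\wedge1)^{-Hd}[f]$.

\smallskip
\noindent$\mathbf{(M}_K\mathbf)$ (Memory.) For every bounded Borel $f$, $\E[f(X_u)|\F_0]\to\nu(f)$ in probability as $u\to\infty$. For all $q>1$ and $m\ge2$, there are $u_0$ and $C$ such that, for all such $f$ and all $u\ge u_0$,
\[
\|\cP_0f(X_u)\|_m\le Cu^{K-3/2}\|f\|_{L^q(\nu)}.
\]

\begin{thm}\label{crit}
Assume $\mathbf{(G)}$, $\mathbf{(L}_H\mathbf)$ and $\mathbf{(M}_K\mathbf)$, and set
\[
D=\max\Big(2,\frac1{1-K},d-\frac1H\Big),\qquad
a_t=\begin{cases}\sqrt{(\log t)/t}&\text{if }d-\frac1H=D=2,\\ t^{-1/D}&\text{otherwise.}\end{cases}
\]
Then, for $t\ge2$, $\|\W_p(\nu_t,\nu)\|_p\lesssim a_t$ if $1\le p<D$, and $\|\W_p(\nu_t,\nu)\|_p\lesssim t^{-1/p+\ve}$ if $p\ge D$.
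\end{thm}

\subsection{Application to fractional SDEs}

We write the standard fBm as $B_t=\int_\R(g(t-u)-g(-u))dW_u$, where $W$ is a two-sided Brownian motion and $g(u)=c_Hu^{H-1/2}\one_{u>0}$. Our only assumption on \eqref{sde} is the following.

\smallskip
\noindent$\mathbf{(S)}$ The matrix $\sigma$ is invertible, $b$ is $L$-Lipschitz, and there are $\kappa>0$ and $R\ge0$ such that
\[
\langle b(x)-b(y),x-y\rangle\le-\kappa|x-y|^2\quad\text{whenever }|x-y|\ge R.
\]
It follows from Condition $(\mathbf S_{\kappa,R,\lambda})$ of \cite{PP}, with other constants, however large $\lambda$ is.

\smallskip
\noindent\textbf{Background.} Under $\mathbf{(S)}$, Equation \eqref{sde} has a solution $(X_t)_{t\in\R}$ which is jointly stationary with the increments of $W$ and does not anticipate them. This means that the increments after time $t$ are independent of the $\sigma$-field $\F_t$ generated by $X$ and by the increments of $W$ up to time $t$. See \cite{Hai} and \cite[Section~2.1]{LS}. We call this solution the stationary solution and denote its marginal by $\nu$. An initial condition $X_0$ is \emph{admissible} if it has moments of all orders and $(X_0,(W_s)_{s\le0})$ is independent of $(W_s)_{s\ge0}$.

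\begin{thm}\label{check}
Under $\mathbf{(S)}$, the stationary solution satisfies $\mathbf{(G)}$, $\mathbf{(L}_H\mathbf)$ and $\mathbf{(M}_K\mathbf)$, with $K=H$ if $H\ne\frac12$ and $K=\frac14$ if $H=\frac12$.
\end{thm}

Thus $D=\max(2,\frac1{1-H},d-\frac1H)$, and $a_t$ contains a logarithm exactly when $d=2+\frac1H$.

\begin{thm}[Exact order]\label{order}
Assume $\mathbf{(S)}$ and let $X_0$ be admissible. If $1\le p<D$, then for large $t$
\[
c\,a_t\le\E\,\W_1(\nu_t,\nu)\le\|\W_p(\nu_t,\nu)\|_p\le C\,a_t.
\]
If $p\ge D$, then $\|\W_p(\nu_t,\nu)\|_p=t^{-1/p+o(1)}$.
\end{thm}

\subsection{Exact asymptotics}

The critical dimension is $d_H=\frac1H+\max(2,\frac1{1-H})$. For $d>d_H$, let $\eta$ be the random measure on $\R^d$ such that, for all nonnegative $\psi\in C_c(\R^d)$,
\begin{equation}\label{Lam}
\E\,e^{-\eta(\psi)}=e^{-\Lambda(\psi)},\qquad
\Lambda(\psi)=\int_{\R^d}\psi(z)\,\E\exp\Big(-\int_0^\infty\psi(z+\sigma B_s)ds\Big)dz .
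\end{equation}
Its existence is proved in Section~\ref{high}. It is a fractional counterpart of the occupation measure of Brownian interlacements \cite{Szn}. Following \cite{HS}, we define its mean transport cost
\[
\mathfrak c=\inf_\pi\E\int_{Q_0\times\R^d}|y-z|^p\,\pi(dy,dz).
\]
The infimum runs over the random couplings of Lebesgue measure and $\eta$ whose law is invariant under simultaneous translations of $y$ and $z$. The constant $\mathfrak c$ depends only on $H,d,p$ and $\sigma$.

\begin{thm}[Limits]\label{limit}
Assume $\mathbf{(S)}$, let $X_0$ be admissible and let $1\le p<D$.

\smallskip
\noindent$(a)$ \emph{Short memory: $d<d_H$ and $H\le\frac12$.} Let $\G$ be the centered Gaussian field with covariance $\E\,\G(\varphi)\G(\varphi')=\int_\R\mathrm{Cov}(\varphi(X_0),\varphi'(X_s))ds$, computed for the stationary solution. It has a version with $\|\G\|_{-1,p}<\infty$, and
\[
\sqrt t\;\W_p(\nu_t,\nu)\longrightarrow\|\G\|_{-1,p}\quad\text{in law, with convergence of the $p$-th moments.}
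\]
$(b)$ \emph{Long memory: $d<d_H$ and $H>\frac12$.} Let $\nu^{(v)}$ be the invariant distribution for the drift $b+\sigma v$. For bounded Borel $f$, the map $v\mapsto\nu^{(v)}(f)$ is differentiable at $0$; let $\chi(f)$ be its gradient. Then $\mathsf N(v)=\|\langle\chi(\cdot),v\rangle\|_{-1,p}$ is a norm on $\R^d$, and
\[
t^{1-H}\big(\W_p(\nu_t,\nu)-\mathsf N(B_t/t)\big)\longrightarrow0\quad\text{in }L^p(\P).
\]
In particular, $t^{1-H}\W_p(\nu_t,\nu)$ converges in law to $\mathsf N(B_1)$.

\smallskip
\noindent$(c)$ \emph{High dimension: $d>d_H$.} Then $0<\mathfrak c<\infty$ and, with $D=d-\frac1H$,
\[
\lim_{t\to\infty}t^{p/D}\,\E\,\W_p^p(\nu_t,\nu)=\mathfrak c\int_{\R^d}\rho(x)^{1-p/D}dx .
\]
\end{thm}

\begin{rem}
\tri If $b(x)=-Ax$, then $\nu^{(v)}$ is a translate of $\nu$, and $\mathsf N(v)=|A^{-1}\sigma v|$.

\noindent\tri Regime $(b)$ is produced by the confinement. It does not occur for the fBm on the torus \cite{HMT}.

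\noindent\tri A remark in \cite{PP} suggests a dimension-free exponent for the fractional Ornstein--Uhlenbeck process. Theorem~\ref{order} rules this out.

\noindent\tri Part $(c)$ requires comparing $\mathfrak c$ with the transport cost in large cubes (Lemma~\ref{glue}). For the Poisson point process and $p=2$, this comparison follows from \cite{GHT,HW}.

\noindent\tri We do not identify a limit when $d=d_H$, nor the factor $t^{o(1)}$ when $p\ge D$.
\end{rem}

\section{Proof of Theorem~\ref{crit}}\label{s3}

Set $h=\frac1H$ if $d>\frac1H$, and $h=d-\frac12$ otherwise. Set also $\gamma=d-h\in(0,D]$ and $\bar K=K\vee\frac12$. In both cases,
\begin{equation}\label{green}
\int_0^1\min(1,r^du^{-Hd})\,du\lesssim r^h\qquad(0<r\le1).
\end{equation}

\subsection{Moments of additive functionals}

For bounded $f$, let $S_t(f)=t(\nu_t-\nu)(f)$ and $Y_j=\int_{[j-1,j]\cap[0,t]}|f(X_s)|ds$.

\begin{lem}\label{mom}
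Let $m\ge2$ be even, $q>1$ and $t\ge2$.

\noindent$(a)$ $\|S_t(f)\|_m\lesssim\|\sum_jY_j^2\|_{m/2}^{1/2}+t^{\bar K}\|f\|_{L^q(\nu)}$.

\noindent$(b)$ If $|f|\le\one_A$, where $A$ is a cube of side $r\le1$, then
\[
\|S_t(f)\|_m\lesssim\sqrt{t\nu(A)r^h}+r^h+t^{\bar K}\nu(A)^{1/q}.
\]
$(c)$ Suppose $\gamma=D=2$. Let $|f|\le\sum_{i=0}^J2^{i(d-1)}\one_{A_i}$, where $J\ge1$, $[\one_{A_i}]\lesssim2^{-id}$, $\nu(A_i)\le\lambda2^{-id}$ and $\lambda\lesssim1$. Then $\|S_t(f)\|_2^2\lesssim\lambda Jt$. If $2^{4dJ}\le t$, then also $\|S_t(f)\|_4^2\lesssim Jt$.
\end{lem}

\begin{proof}
We use two standard inequalities for nonnegative $U_j$ and $a\ge1$, see \cite{Bur}. The first is $\|\sum\E[U_j|\F_j]\|_a\le a\|\sum U_j\|_a$. The second, for adapted $U_j$, is $\|\sum U_j\|_a^a\lesssim\|\sum\E[U_j|\F_{j-1}]\|_a^a+\sum\E U_j^a$.

$(a)$ By $\mathbf{(M}_K\mathbf)$, $S_t(f)=\sum_{j\in\mathbb Z}\cP_j(F_j+F_j')$, where $F_j$ and $F_j'$ are the integrals of $f(X_s)$ over $[0,t]\cap[j-1,j+u_0]$ and $[0,t]\cap[j+u_0,\infty)$. By Burkholder's inequality,
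\[
\Big\|\sum_j\cP_jF_j'\Big\|_m^2\lesssim\|f\|_{L^q(\nu)}^2\sum_{j\in\mathbb Z}\Big(\int_0^t(s-j)^{K-3/2}\one_{s\ge j+u_0}ds\Big)^2\lesssim t^{2\bar K}\|f\|^2_{L^q(\nu)}.
\]
Moreover, $(\cP_jF_j)^2\le2\E[F_j^2|\F_j]+2\E[F_j^2|\F_{j-1}]$ and $\sum F_j^2\lesssim\sum Y_j^2$. Burkholder's inequality and the first inequality above then bound $\sum\cP_jF_j$.

$(b)$ Take first $f=\one_A$. By $\mathbf{(L}_H\mathbf)$ and \eqref{green}, $\E[\int_s^{s+1}\one_A(X_u)du\,|\F_s]\lesssim r^h$. Ordering the times in $Y_j^n$ and conditioning successively gives $\E[Y_j^n|\F_{j-1}]\lesssim r^{h(n-1)}\E[Y_j|\F_{j-1}]$. Hence
\[
\Big\|\sum Y_j^2\Big\|_{m/2}\lesssim r^h\Big\|\sum Y_j\Big\|_{m/2}+\big(t\nu(A)r^{h(m-1)}\big)^{2/m}\lesssim r^h\big(t\nu(A)+r^h+\|S_t(\one_A)\|_m\big).
\]
We insert this in $(a)$ and absorb the last term by Young's inequality. This gives the announced bound for both $\|S_t(\one_A)\|_m$ and $\|\sum Y_j^2\|_{m/2}^{1/2}$. The case $|f|\le\one_A$ then follows from $(a)$.

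$(c)$ Let $i\le k$ and $s,s'\in[0,1]$, in either order. By $\mathbf{(L}_H\mathbf)$,
\[
\P(X_s\in A_i,X_{s'}\in A_k)\lesssim\lambda2^{-kd}\min(1,2^{-id}|s-s'|^{-Hd}).
\]
Since $d-h=2$, we get $\E Y_1^2\lesssim\lambda\sum_{i\le k\le J}2^{i-k}\lesssim\lambda J$. Also $\|f\|_{L^q(\nu)}\lesssim\lambda^{1/q}$ for $q<\frac d{d-1}$. So $(a)$ gives the first bound. The same computation, performed conditionally, gives $\E[Y_j^2|\F_{j-2}]\lesssim J$. Therefore $\E(\sum Y_j^2)^2\lesssim t\|f\|_\infty^4+t^2J^2$, and $(a)$ gives the second bound.
\end{proof}

\subsection{Geometry of $\nu$}

Write $\rho_Q=\nu(Q)$. By $\mathbf{(G)}(i)$, $\rho$ is bounded, and $\rho_Q^{1+\ve}\lesssim\rho\lesssim\rho_Q^{1-\ve}$ within any bounded distance of $Q$. Since $\nu$ has all moments, $\sum_Q\rho_Q^\ve\sup_Q(1+|x|)^p<\infty$. Consequently,
\begin{equation}\label{tail}
\#\{Q:\rho_Q\ge\delta\}\lesssim\delta^{-\ve},\qquad\sum_{\rho_Q\le\delta}\int_Q(1+|x|)^pd\nu\lesssim\delta^{1-\ve}.
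\end{equation}
A \emph{chain} is a finite sequence of distinct unit cubes, each sharing a face with the next. For each $Q$, fix a chain from $Q$ to $Q_0$ whose smallest mass is as large as possible. Call this mass $\rho_Q^*$.

\begin{lem}\label{chain}
$\rho_Q^*\gtrsim\rho_Q^{1+\ve}$.
\end{lem}

\begin{proof}
For $\delta\le\rho_Q$, let $A$ be the union of the cubes joined to $Q$ by a chain of cubes of mass at least $\delta$. Every cube which meets $A^M\setminus A$ lies within a bounded distance of a cube of mass less than $\delta$. By $\mathbf{(G)}(i)$ and \eqref{tail}, $\nu(A^M\setminus A)\lesssim\delta^{1-\ve}$. If $\nu(A)\le\frac12$, then $\mathbf{(G)}(ii)$ gives $\nu(A^M\setminus A)\ge\rho_Q/2$. Hence $\nu(A)>\frac12$ for $\delta=c\rho_Q^{1/(1-\ve)}$ with $c$ small. For $c$ small enough, the same holds, with the same $\delta$, for the set built from $Q_0$. So the two sets coincide.
\end{proof}

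\subsection{Construction of the transport}\label{constr}

A vector field $V$ is a \emph{flux} for a signed measure $\lambda$ if $\lambda(\varphi)=\int\langle\nabla\varphi,V\rangle d\nu$ for all $\varphi\in C_c^\infty$.

\begin{lem}\label{bb}
Let $\mu_0,\mu_1$ be absolutely continuous, of equal mass and with finite $p$-th moments. Let $V$ be a flux for $\mu_1-\mu_0$. If $\mu_0\ge a\nu$ on $\{V\ne0\}$, then $\W_p(\mu_0,\mu_1)\le p\,a^{1/p-1}\|V\|_{L^p(\nu)}$. The factor $p$ can be dropped if also $\mu_1\ge a\nu$ on this set.
\end{lem}

\begin{proof}
For $p=1$ this is Kantorovich duality. For $p>1$, the curve $\mu_s=(1-s)\mu_0+s\mu_1$ solves the continuity equation with velocity $V\,d\nu/d\mu_s$. The $L^p(\mu_s)$-norm of this velocity is at most $((1-s)a)^{1/p-1}\|V\|_{L^p(\nu)}$, and the factor $1-s$ is absent in the second case. Its integral in $s$ bounds $\W_p$, by \cite[Theorem~8.3.1]{AGS}.
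\end{proof}

For a dyadic cube $F$, let $\nu^F=\nu(\cdot\,|F)$, and let $\hat F$ be the parent of $F$. If $U_0,U_1$ are independent with densities at most $a$, then $U_s=(1-s)U_0+sU_1$ has density at most $2^da$, and
\[
\E\varphi(U_1)-\E\varphi(U_0)=\int_0^1\E\langle\nabla\varphi(U_s),U_1-U_0\rangle ds.
\]
So, if $F\subset Q$ has side $2^{-j}$ with $j\ge1$, then $\nu^F-\nu^{\hat F}$ has a flux $w_F$ carried by $\hat F$, with $|w_F|\lesssim2^{j(d-1)}\rho_Q^{-1-\ve}$. We apply the same formula to consecutive cubes of the chain of $Q$, and use \eqref{tail} and Lemma~\ref{chain}. This gives a flux $w_Q$ for $\nu^Q-\nu^{Q_0}$, carried by the chain, with $\|w_Q\|_{L^p(\nu)}\lesssim\rho_Q^{1/p-1-\ve}$.

We may assume that $t$ is large. Let $\B_t$ be the union of the cubes with $\rho^*_Q\ge1/t$, and let $O$ be its complement. The set $\B_t$ contains the chain of each of its cubes. By Lemma~\ref{chain} and \eqref{tail}, $\int_O(1+|x|)^pd\nu\lesssim t^{-1+\ve}$. Given integers $J_Q\ge0$ with $2^{\gamma J_Q}\le t\rho_Q$, we cut each $Q\subset\B_t$ into \emph{cells} of side $2^{-J_Q}$ and set
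\[
\mu_1=\sum_{F\text{ cell}}\nu_t(F)\nu^F+\nu_t(O)\nu^{Q_0},\qquad\mu_0=\nu|_{\B_t}+\nu(O)\nu^{Q_0}.
\]
Let $\Delta=\nu_t-\nu$. Then $\mu_1-\mu_0=\sum_{F\text{ cell}}\Delta(F)(\nu^F-\nu^{Q_0})$. By telescoping, this measure has the flux
\[
V=\sum_{Q\subset\B_t}\sum_{j=0}^{J_Q}V_{Q,j},\qquad V_{Q,j}=\sum_{F\subset Q\text{ of side }2^{-j}}\Delta(F)w_F,
\]
which is carried by $\B_t$. Write $\nn{\cdot}$ for the norm of $L^p(\P\otimes\nu)$. Going from $\nu_t$ to $\nu$ through $\mu_1$ and $\mu_0$, we obtain
\begin{equation}\label{dec}
\|\W_p(\nu_t,\nu)\|_p\le I_t^{1/p}+p\,\nn V+Ct^{-1/p+\ve},
\end{equation}
where
\[
I_t=\sum_{F\text{ cell}}\E\,\W_p^p\big(\nu_t|_F,\nu_t(F)\nu^F\big)\lesssim\sum_{Q\subset\B_t}\rho_Q2^{-pJ_Q}.
\]
At most $2^d$ terms of $V_{Q,j}$ are nonzero at a given point. So $\nn{V_{Q,j}}\lesssim\rho_Q^{1/p-1-\ve}2^{j(d-1)}\max_F\|\Delta(F)\|_p$. Now apply Lemma~\ref{mom}$(b)$ with $q$ close to $1$ and $\nu(F)\lesssim\rho_Q^{1-\ve}2^{-jd}$. Since $2^{\gamma j}\le t\rho_Q$, the term $r^h$ is absorbed by the first one, and
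\begin{equation}\label{V}
\nn{V_{Q,j}}\lesssim\rho_Q^{1/p-\ve}\Big(2^{j(\gamma/2-1)}(t\rho_Q)^{-1/2}+2^{-j/2}t^{\bar K-1}\Big).
\end{equation}

\begin{proof}[End of the proof of Theorem~\ref{crit}]
Choose $J_Q$ with $2^{J_Q}\le(t\rho_Q)^{1/D}<2^{J_Q+1}$. Unless $\gamma=D=2$, we have $\sum_{j\le J_Q}2^{j(\gamma/2-1)}\lesssim(t\rho_Q)^{1/2-1/D}$. Since $t^{\bar K-1}\le t^{-1/D}$,
\[
I_t^{1/p}+\nn V\lesssim\sum_{Q\subset\B_t}\rho_Q^{1/p-\ve}(t\rho_Q)^{-1/D}.
\]
If $p<D$, this is $O(t^{-1/D})$. If $p\ge D$, then $(t\rho_Q)^{-1/D}\le(t\rho_Q)^{-1/p}$ on $\B_t$, and the sum is $O(t^{-1/p+\ve})$ by \eqref{tail}.

Let now $\gamma=D=2$. The same computation loses a factor $\log t$, which is harmless if $p\ge2$. Let $p<2$ and $x\in Q$. Then $\sum_{j\ge1}V_{Q,j}(x)=\Delta(f_x)$ with $|f_x|\lesssim\rho_Q^{-1-\ve}\sum_{i<J_Q}2^{i(d-1)}\one_{A_i}$, where $A_i$ is the dyadic cube of side $2^{-i}$ containing $x$. Lemma~\ref{mom}$(c)$, with $\lambda=C\rho_Q^{1-\ve}$, gives $\nn{\sum_{j\ge1}V_{Q,j}}\lesssim\rho_Q^{1/p-1/2-\ve}a_t$. This is summable in $Q$.
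\end{proof}

\section{Proof of Theorem~\ref{check}}\label{s4}

For continuous $\ell:\R_+\to\R^d$, let $\Phi(\ell)$ solve $\Phi_t=\ell_t+\int_0^tb(\Phi_s)ds$. Put $\tilde B_t=\int_0^tg(t-u)dW_u$, $\bar B=B-\tilde B$, and
\[
X^\ell=\Phi(\ell+\sigma\tilde B),\qquad P_uf(\ell)=\E f(X^\ell_u),\qquad\ell^0=X_0+\sigma\bar B .
\]
As in \cite{Hai,LS}, the law of $(X_u)_{u\ge0}$ given $\F_0$ is that of $X^\ell$ at $\ell=\ell^0$. The process $\bar B$ is smooth on $(0,\infty)$. Computing the variances of its first two derivatives shows that $\sup_{[j,j+1]}|\dot{\bar B}|$ has sub-Gaussian norm $O(j^{H-1})$.

Let $y=\Phi(\ell+k)-\Phi(\ell)$ and $R_0=(L+\kappa)R/\kappa$. Gronwall's lemma and $\mathbf{(S)}$ give, for every $\ell$,
\begin{align}
\sup_{[s,t]}|y|&\le e^{L(t-s)}\big(|y_s|+\sup_{[s,t]}|k-k_s|\big),\label{gr}\\
|y_t|&\le e^{-\kappa(t-s)}|y_s|+R_0+\int_s^te^{-\kappa(t-v)}|\dot k_v|dv\quad\text{if $k$ is Lipschitz on $[s,t]$},\label{st}\\
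|y_t|&\le e^{-\kappa t}|k_0|+R_0+C\sum_{0\le j\le t}e^{-\kappa(t-j)}\operatorname{osc}_{[j,j+1]}k.\label{osc}
\end{align}
For \eqref{osc}, let $\bar k$ interpolate $k$ linearly between the integers, and apply the differential inequality behind \eqref{st} to $y-(k-\bar k)$. Taking $\ell_t=-b(0)t$ in \eqref{osc}, so that $\Phi(\ell)=0$, we see that $\nu$ is sub-Gaussian. We also see that solutions with admissible initial conditions have bounded moments of all orders.

\subsection{Extracting localized components from the noise}

Let $\mathcal D$ be the space of smooth real functions which vanish near $(-\infty,0]$ and are constant near $+\infty$. Each $\phi\in\mathcal D$ equals $g*\psi$, where $\psi=c\,u_+^{1/2-H}*\ddot\phi$ is supported in $\R_+$. By Plancherel's formula,
\[
\|\phi\|_{\mathcal H}^2:=\|\psi\|_{L^2}^2=c\int_\R|\omega|^{2H-1}\big|\widehat{\dot\phi}(\omega)\big|^2d\omega .
\]
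Let $(\phi_i)$ be a family in $\mathcal D$ such that $\|\sum a_i\phi_i\|_{\mathcal H}^2\le\|\sigma^{-1}\|^{-2}\sum a_i^2$ for all finite sums. Let $(\xi_i)$ be independent standard Gaussian vectors in $\R^d$. By duality, the covariance of $\sum\xi_i\phi_i$ is dominated by that of $\sigma\tilde B$. We may therefore realize
\begin{equation}\label{split}
\sigma\tilde B=Z+\sum_i\xi_i\phi_i,
\end{equation}
where $Z$ is Gaussian, independent of $(\xi_i)$, and continuous by Kolmogorov's criterion.

Fix $\tau\in(0,1)$ with $L\tau e^{L\tau}\le\frac14$, and $T>2$ with $e^{-\kappa(T-2)}\le\frac15$. Let $\theta\in\mathcal D$ increase from $0$ to $1$ inside $(0,1)$. Let $\phi\in C_c^\infty(0,T)$ decrease from $0$ to $-1$ on $[0,1]$, equal $-1$ on $[1,T-\tau]$, and increase back to $0$ on $[T-\tau,T]$. Put
\[
t_n=1-2^{-n},\qquad\theta_n=\theta(2^n(\cdot-t_{n-1})),\qquad\alpha_n=c_02^{-n(1+H)/2}.
\]
If $c_0>0$ is small enough, then \eqref{split} holds, for all $s,s'\ge0$ and $v>0$, with each of the following families, and with the union of the last two:
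\begin{itemize}
\item a \emph{single ramp} $c_0v^H\theta((\cdot-s)/v)$;
\item a \emph{cascade} on $[s,s+1]$, namely $\alpha_n\theta_n(\cdot-s)$, $n\ge1$;
\item the \emph{bumps} after $s'$, namely $c_0\phi(\cdot-s'-nT)$, $n\ge0$.
\end{itemize}
Indeed, $\|\theta(\cdot/v)\|_{\mathcal H}=v^{-H}\|\theta\|_{\mathcal H}$, so that $\sum\|\alpha_n\theta_n\|^2_{\mathcal H}\lesssim c_0^2$. The bumps have disjoint supports, and on $C_c^\infty$ the norm $\|\cdot\|_{\mathcal H}$ is dominated by that of the Sobolev space $W^{2,2}$.

\paragraph{Proof of $\mathbf{(L}_H\mathbf)$ and $\mathbf{(G)}(i)$.}
Let $v=u\wedge\tau$, and extract a single ramp on $[u-v,u]$. Given $Z$, we have $X_u^\ell=\Psi(\xi)$, and $\xi\mapsto\Psi(\xi)/(c_0v^H)-\xi$ is $\frac14$-Lipschitz by \eqref{gr}. So $\Psi$ is a bi-Lipschitz bijection. The conditional density of $X_u^\ell$ lies a.e.\ between two constant multiples of
\begin{equation}\label{dens}
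v^{-Hd}\exp\big(-\tfrac12|\Psi^{-1}(y)|^2\big)\le v^{-Hd}\exp\big(-c|y-\Psi(0)|^2\big).
\end{equation}
This gives $\mathbf{(L}_H\mathbf)$. For $u=1$, it also shows that $\nu$ has a density comparable to $\E\exp(-\frac12|\Psi^{-1}(y)|^2)$. If $|x-y|\le M$, then $|\Psi^{-1}(y)|^2\ge(1-\ve)|\Psi^{-1}(x)|^2-C_{M,\ve}$. Jensen's inequality then gives $\mathbf{(G)}(i)$.\hfill$\Box$

\subsection{Two couplings}

In the next two lemmas, the constants do not depend on the continuous path $\ell$.

\begin{lem}\label{coup}
Let $\ell_0=0$ and $\Psi(x,\xi)=\Phi_T(x+\ell+\xi\phi)$. For each $M$, there are $M',c>0$ such that, if $|x-x'|\le M$ and $\xi$ is standard Gaussian,
\begin{equation}\label{minor}
\P\big(\Psi(x',c_0\xi)\in dz,\ |\xi|\le M'\big)\ge c\,\one_{|z-\Psi(x,0)|\le1}\,dz.
\end{equation}
For any two starting points $x$ and $x'$, the processes of the form $\Phi(x+\ell+c_0\sum_n\xi_n\phi(\cdot-nT))$ can be coupled so that the paths and the bumps agree after a time $T^*$, with
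\[
\P(T^*>u)\le Ce^{-c_1u}(1+|x-x'|).
\]
\end{lem}

\begin{proof}
Apply \eqref{st} on $[0,T-\tau]$ and \eqref{gr} on $[T-\tau,T]$. This gives
\begin{equation}\label{coarse}
|\Psi(x',\xi)-\Psi(x,0)-\xi|\le\tfrac12|\xi|+\tfrac14|x-x'|+2R_0 .
\end{equation}
Let $|z-\Psi(x,0)|\le1$. The map $\xi\mapsto z+\xi-\Psi(x',\xi)$ sends the centered ball of radius $2(1+M+2R_0)$ into itself. By Brouwer's theorem, $z=\Psi(x',\xi)$ for some $\xi$ in this ball. The map $\Psi(x',\cdot)$ is $e^{LT}$-Lipschitz, so it increases volumes by a bounded factor. This proves \eqref{minor}.

At the times $nT$, the two processes are Markov chains with the same transitions. Couple each transition maximally, and use the same $\xi_n$ once the chains have met. By \eqref{coarse}, a distance $\delta$ becomes at most $\frac14\delta+C_1$ in mean after one step. By \eqref{minor}, the chains meet with probability at least $c_2>0$ if $\delta\le4C_1$. Distinguishing the cases $\delta\le4C_1$ and $\delta>4C_1$, as in \cite{HM}, we see that the mean of $\one_{\delta>0}(1+\frac{c_2}{2C_1}\delta)$ contracts by a fixed factor at each step.
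\end{proof}

\begin{lem}\label{casc}
Let $|k_0|+\mathrm{Lip}(k)\le\delta$ on $[0,1]$, and let $\Xi=\sum_n\alpha_n\xi_n\theta_n$. There is a function $\mathcal E>0$ of $(\xi_n)$ such that, for all bounded $f$ and $m\ge1$,
\[
\E f(\Phi_1(\ell+k+\Xi))=\E[\mathcal Ef(\Phi_1(\ell+\Xi))],\qquad\|\mathcal E\|_m\le e^{C_m\delta^2},\qquad\|\mathcal E-1\|_m\le C_m\delta e^{C_m\delta^2}.
\]
\end{lem}

\begin{proof}
Let $y=\Phi(\ell+k+\Xi-\sum z_n\theta_n)-\Phi(\ell+\Xi)$, where we choose recursively $z_n=y_{t_{n-1}}+k_{t_n}-k_{t_{n-1}}$. The vector $z_n$ depends only on $\xi_1,\dots,\xi_{n-1}$. With this choice, $y_{t_n}$ is the integral of the difference of the drifts over $[t_{n-1},t_n]$. By \eqref{gr},
\[
|y_{t_n}|\le C2^{-n}(|y_{t_{n-1}}|+\delta2^{-n}).
\]
Hence $|y_{t_n}|+|z_n|\lesssim\delta2^{-n}$, and $y_1=0$. The predictable sequence $v_n=z_n/\alpha_n$ satisfies $\sum|v_n|^2\le C\delta^2$. Set $\mathcal E=\exp\sum(\langle v_n,\xi_n\rangle-\frac12|v_n|^2)$. Under $\mathcal E\cdot\P$, the vectors $\xi_n-v_n$ are independent and standard Gaussian, which gives the identity. The moment bounds follow from the deterministic bound on $\sum|v_n|^2$ and from $|\mathcal E-1|\le(1+\mathcal E)|\log\mathcal E|$.
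\end{proof}

\subsection{Response to a perturbation of the noise}

\begin{prop}\label{resp}
Let $q>1$. There is $c>0$ with the following property. For $k$ continuous on $\R_+$ and locally Lipschitz on $[1,\infty)$, set
\[
\|k\|_{(u)}=e^{-cu}\sup_{[0,1]}|k|+\sup_{1\le s\le u}e^{-c(u-s)}|\dot k_s|.
\]
Then, uniformly in $u\ge3$, in $\ell$ and in bounded $f$,
\begin{equation}\label{harn}
P_u|f|(\ell+k)\lesssim e^{C\|k\|_{(u)}^2}\big(P_u|f|^q(\ell)\big)^{1/q}.
\end{equation}
If moreover $\sup_{[0,1]}|k|+\sup_{[1,u]}|\dot k|\le1$, then
\begin{equation}\label{lip}
|P_uf(\ell+k)-P_uf(\ell)|\lesssim\|k\|_{(u)}\big(P_u|f|^q(\ell)\big)^{1/q}.
\end{equation}
\end{prop}

Cutting $k$ into small equal parts, we deduce that, for every $k$,
\begin{equation}\label{tv}
|P_uf(\ell+k)-P_uf(\ell)|\lesssim\|k\|_{(u)}\|f\|_\infty .
\end{equation}

\begin{proof}
Take $c\le\kappa/2$ and extract a cascade on $[u-1,u]$. Given $Z$, the two positions at time $u-1$ are deterministic. By \eqref{gr} and \eqref{st}, they differ by at most $R_0+C\|k\|_{(u)}$. Lemma~\ref{casc} and H\"older's inequality give \eqref{harn}.

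For \eqref{lip}, let $s_j=s_0+j$, with $s_0\in[1,2)$ and $s_N=u$. Put $\ell^{[0]}=\ell$, and $\ell^{[j]}=\ell+k_{\cdot\wedge s_j}$ for $1\le j\le N$. To compare $\ell^{[j+1]}$ with $\ell^{[j]}$, we extract a cascade on $[s_j,s_{j+1}]$ and the bumps after $s_{j+1}$, and we condition on $Z$. Lemma~\ref{casc} applies on $[s_j,s_{j+1}]$ with
\[
\delta_j\lesssim\min\big(1,e^{c(u-s_j)}\|k\|_{(u)}\big).
\]
After $s_{j+1}$, the two driving paths have the same increments. So both processes go from time $s_{j+1}$ to time $u$ by the same kernel $\mathsf Q$, which involves only the bumps. The difference of the two conditional expectations of $f$ is therefore
\[
\E\big[Gf(X_u^{\ell^{[j]}})\big],\qquad G=\E\big[\mathcal E-1\,\big|\,X_u^{\ell^{[j]}}\big],\qquad\|G\|_{2q'}\lesssim\delta_j .
\]
Let $Y=X^{\ell^{[j]}}_{s_{j+1}}$, and let $y$ be its value when the cascade vanishes. Then $\|Y-y\|_2\le C$ by \eqref{gr}. Since $\E\mathcal E=1$, Lemma~\ref{coup} gives
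\[
\|G\|_1=\big\|\E\big[(\mathcal E-1)(\mathsf Q(Y,\cdot)-\mathsf Q(y,\cdot))\big]\big\|_{TV}\lesssim\delta_je^{-c_1(u-s_j)}.
\]
By interpolation, $\|G\|_{q'}\lesssim\delta_je^{-2c(u-s_j)}$ as soon as $2c\le c_1/(2q'-1)$. We apply H\"older's inequality, average over $Z$, and use \eqref{harn}:
\[
|P_uf(\ell^{[j+1]})-P_uf(\ell^{[j]})|\lesssim e^{-c(u-s_j)}\|k\|_{(u)}\big(P_u|f|^{q^2}(\ell)\big)^{1/q^2}.
\]
Summing over $j$ gives \eqref{lip} with $q^2$ in place of $q$. This is enough, since $q>1$ is arbitrary.
\end{proof}

\subsection{Proof of $\mathbf{(G)}(ii)$ and $\mathbf{(M}_K\mathbf)$}\label{rot}

The sub-Gaussian norm of $\|\ell^0\|_{(u)}$ tends to $0$ as $u\to\infty$, and $\E P_uf(\ell^0)=\nu(f)$. By \eqref{tv}, $\E[f(X_u)|\F_0]\to\nu(f)$ in $L^1$, and the law of $\Phi_u(\sigma\tilde B)$ tends to $\nu$ in total variation.

A Cameron--Martin shift of $\tilde B$ of norm at most $1$ has bounded oscillations on unit intervals. By \eqref{osc}, it moves $\Phi_u(\sigma\tilde B)$ by less than a constant $M$, for all $u$. Let $\mathcal N$ be the standard normal distribution function. The Gaussian isoperimetric inequality \cite{Bor} gives, in the limit $u\to\infty$, $\nu(A^M)\ge\mathcal N(\mathcal N^{-1}(\nu(A))+1)$. This implies $\mathbf{(G)}(ii)$.

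Let $\ell'$ be an independent copy of $\ell^0$. Apply \eqref{harn} with $\ell=\ell'$ and $k=\ell^0-\ell'$, and integrate in $\ell'$ by H\"older's inequality. For $u$ large, depending on $m$ and $q$, the exponential factor is bounded in $L^{mq'}$. Hence
\begin{equation}\label{hyp}
\big\|P_u|f|(\ell^0)\big\|_m\lesssim\|f\|_{L^q(\nu)}\qquad(u\ge u_0).
\end{equation}

Let $w=(W_s-W_{-1})_{s\in[-1,0]}$. Set $Jw(s)=\int_{-1}^{s\wedge0}g(s-v)dw_v$ and $|w|_*=\sup|w|+\sup_{[-1,1]}|Jw|$, which has all moments. Given $\F_{-1}$, the path $\ell^0$ is a function $\ell[w]$ of $w$. Let $w'$ be an independent copy of $w$, and put
\[
w^\vt=w\cos\vt+w'\sin\vt,\qquad\hat w^\vt=\partial_\vt w^\vt .
\]
For each $\vt$, $\ell[w^\vt]$ has the law of $\ell^0$, while $\hat w^\vt$ has the law of $w$ and is independent of $\ell[w^\vt]$. Let $k=\ell[w^{\vt'}]-\ell[w^\vt]$ and $\bar w=w^{\vt'}-w^\vt$. By \eqref{gr} and an integration by parts,
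\begin{equation}\label{kk}
\sup_{[0,1]}|k|\lesssim|\bar w|_*,\qquad|\dot k_s-g'(s)\sigma\bar w_0|\lesssim|g''(s)|\,|\bar w|_*\quad(s\ge1).
\end{equation}
So $\|k\|_{(u)}\lesssim u^{K-3/2}|\bar w|_*$; recall that $g'=0$ on $(0,\infty)$ if $H=\frac12$. By \eqref{lip}, the map $\vt\mapsto P_uf(\ell[w^\vt])$ is Lipschitz, with derivative at most $Cu^{K-3/2}|\hat w^\vt|_*\,(P_u|f|^q(\ell[w^\vt]))^{1/q}$ in absolute value. Finally,
\begin{equation}\label{mp}
\cP_0f(X_u)=-\E'\int_0^{\pi/2}\partial_\vt P_uf(\ell[w^\vt])\,d\vt,
\end{equation}
where $\E'$ integrates $w'$. Minkowski's inequality and \eqref{hyp} give $\|\cP_0f(X_u)\|_m\lesssim u^{K-3/2}\|f\|_{L^{q^2}(\nu)}$. This proves $\mathbf{(M}_K\mathbf)$, and Theorem~\ref{check}.\hfill$\Box$

\subsection{Two consequences of the coupling}\label{cons}

\textbf{Initial conditions.} Let $X'$ start from an admissible initial condition. Realize $X'$ and the stationary solution $X$ with the same past of $W$ and the same $Z$, and couple their bumps by Lemma~\ref{coup}. The two solutions and the two noises agree after a time $T^*$ with exponential tails. Since the moments of both solutions are bounded,
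\[
\E\,\W_p^p(\nu_t,\nu_t')\le\frac1t\int_0^\infty\E\big[|X_s-X_s'|^p\one_{T^*>s}\big]ds\lesssim\frac1t .
\]
For $p<D$, $t^{-1/p}=o(a_t)$. \emph{From now on we therefore work with the stationary solution}, except in Step~5 of Section~\ref{s5}.

\smallskip
\noindent\textbf{Ergodicity.} The stationary solution is ergodic under the shift by any $n>0$. Indeed, $X$ determines $B$, hence $W$. Up to null sets, an invariant event belongs to $\F_0$ and has the form $\{X\in\Gamma\}$, where $\Gamma$ is a tail set of paths. So its indicator equals $\P(X^\ell\in\Gamma)$ at $\ell=\ell^0$. By Lemma~\ref{coup}, this quantity is unchanged if $\ell^0$ is replaced by $\sigma\bar B$. The event is thus an invariant event of the increments of $W$, and it is trivial.

\section{Proof of Theorem~\ref{order}}\label{s5}

The upper bounds follow from Theorems~\ref{crit} and~\ref{check} and Section~\ref{cons}. We prove one lower bound for each mechanism.

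\smallskip
\noindent\textsc{Step 1} (Memory). By stationarity, $\nu(b)=0$. Hence
\begin{equation}\label{low1}
L\,\W_1(\nu_t,\nu)\ge|\nu_t(b)|=t^{-1}|X_t-X_0-\sigma B_t|,
\end{equation}
and $\E\,\W_1(\nu_t,\nu)\gtrsim t^{H-1}$.

\smallskip
\noindent\textsc{Step 2} (Dimension). Let $d>\frac1H$ and $r=at^{-1/\gamma}$. Let $A$ be the set of positions of $X$ at the multiples of $r^h$ in $[0,t]$, and let $f=\mathrm{dist}(\cdot,A)$. Since $\E|X_u-X_0|\lesssim u^H$ for $u\le1$, we have $\E\,\nu_t(f)\le Cat^{-1/\gamma}$. Since $\rho$ is bounded, $\nu(f)\ge c(\#A)^{-1/d}\ge ca^{h/d}t^{-1/\gamma}$. As $h<d$, a small $a$ gives $\E\,\W_1(\nu_t,\nu)\gtrsim t^{-1/\gamma}$.

\smallskip
\noindent\textsc{Step 3} (Central limit scale). Extract the bumps after time $0$, and let $\mathcal G=\sigma(\F_0,Z,(X_{2kT})_{k\ge0})$. By the Markov property, the pairs $(\xi_{2k},\xi_{2k+1})$ are independent given $\mathcal G$. So are the integrals $Y_k$ of $|X_s|$ over the blocks $[2kT,2(k+1)T]$. Let $(Y_k')$ be a conditionally independent copy of $(Y_k)$, and let $n=\lfloor t/2T\rfloor$. Symmetrization and Khintchine's inequality give
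\[
2t\,\E\,\W_1(\nu_t,\nu)\ge\E\Big|\sum_{k<n}(Y_k-Y_k')\Big|\gtrsim n^{-1/2}\sum_{k<n}\E|Y_k-Y_k'|.
\]
To conclude that $\E\,\W_1(\nu_t,\nu)\gtrsim t^{-1/2}$, it remains to show that $\E|Y_k-Y'_k|\ge c$.

Condition on $(\F_0,Z,X_{2kT})$. For $M_0$ large, with probability at least $\frac12$, both $|X_{2kT}|$ and the oscillation of $\ell^0+Z$ on the block are at most $M_0$. Assume this, and set
\[
E_1=\{|\xi_{2k}|\le1,\ |\xi_{2k+1}|\le M_1\},\qquad E_2=\{M_2\le|\xi_{2k}|\le M_2+1\}.
\]
Let $z$ be the endpoint of the block when both bumps vanish, and let $\lambda$ be the uniform law on the unit ball centered at $z$. By \eqref{coarse} and \eqref{minor}, for $M_1$ large and any $M_2$, we have $\P(E_i,\ X_{2(k+1)T}\in\cdot\,)\ge c\lambda$ for $i=1,2$.

On $E_1$, $Y_k\le C_1$ by \eqref{gr}. The equation gives $c_0|\xi_{2k}\phi(s)|\le|X_{2kT+s}|+C+LY_k$ for $s\le T$. Integrating in $s$, we get $Y_k\ge C_1+1$ on $E_2$ if $M_2$ is large. If $\mu$ is the law of the endpoint, then
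\[
\E|Y_k-Y_k'|\ge\E\big[\P(E_1|\mathcal G)\P(E_2|\mathcal G)\big]\ge c^2\int(d\lambda/d\mu)^2d\mu\ge c^2 .
\]

\smallskip
\noindent\textsc{Step 4} (The case $d=2+\frac1H$). Here $H\le\frac12$. We project on the torus $\mathbb T^d$, which decreases $\W_1$. Let $J=\lfloor\frac1{4d}\log_2t\rfloor$ and $r=2^{-J}$. Let $G_r$ be the Green function of $\mathbb T^d$, smoothed by the heat kernel at time $r^2$. The standard bounds are
\[
|\nabla G_r(y)|\lesssim(\mathrm{dist}(y,\mathbb Z^d)+r)^{1-d},\qquad G_r(y)\ge c(|y|+r)^{2-d}-C .
\]
Put $f_x=\nabla G_r(x-\cdot)$ and $U(x)=(\nu_t-\nu)(f_x)$. By \cite[Lemma~2.1]{HMT}, for every $M>0$,
\begin{equation}\label{akt}
\W_1(\nu_t,\nu)\ge M^{-1}\int_{\mathbb T^d}|U|^2-CM^{-3}\int_{\mathbb T^d}|U|^4 .
\end{equation}
Lemma~\ref{mom}$(c)$ gives $\E|U(x)|^4\lesssim(J/t)^2$. On the other hand, $\E\int|U|^2=2t^{-2}\int_0^t(t-u)\mathsf c(u)du$, where
\[
\mathsf c(u)=\int_{\mathbb T^d}\mathrm{tr}\,\mathrm{Cov}(f_x(X_0),f_x(X_u))\,dx=\E\,G_{\sqrt2r}(X_u-X_0)-\int_{\mathbb T^d}|\nu(f_x)|^2dx .
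\]
Fix $1<q<\frac d{d-1}$, so that $\|f_x\|_{L^q(\nu)}\le C$. Then $\mathsf c(u)\ge-C$ for all $u$. By Jensen's inequality, $\mathsf c(u)\ge c(u^H+r)^{2-d}-C$ for $u\le1$. For large $u$, $\mathbf{(M}_K\mathbf)$ gives the integrable bound
\begin{equation}\label{cov}
|\mathrm{Cov}(f(X_0),f(X_u))|\le\sum_{j\le0}\|\cP_jf(X_0)\|_q\|\cP_jf(X_u)\|_{q'}\lesssim u^{K-3/2}\|f\|_{L^q(\nu)}^2 .
\end{equation}
Since $H(d-2)=1$, it follows that $\E\int|U|^2\gtrsim J/t$. We take $M=A\sqrt{J/t}$ in \eqref{akt}, with $A$ large, and get $\E\,\W_1(\nu_t,\nu)\gtrsim\sqrt{(\log t)/t}$.

Steps 1 to 4 prove that $\E\,\W_1(\nu_t,\nu)\gtrsim a_t$.

\smallskip
\noindent\textsc{Step 5} (Tails). Fix $\delta>0$, and define $R_t$ by $\nu(|x|>R_t)=t^{-1-2\delta}$. We have $\|\operatorname{osc}_{[0,u]}X\|_m\lesssim u^H$ for all $m$ and $u\le1$. A union bound over a grid of mesh $t^{-\delta}$ then shows that $\P(\sup_{[0,t]}|X|\le R_t+1)\to1$. This extends to any admissible initial condition, since $T^*<\infty$ and $R_t\to\infty$. On this event, $\W_p^p(\nu_t,\nu)\ge\beta:=\nu(|x|>R_t+2)$. By $\mathbf{(G)}(i)$, each unit cube which meets $\{|x|>R_t\}$ has mass $O(\beta^{1-\ve})$. By \eqref{tail}, $t^{-1-2\delta}\lesssim\beta^{1-\ve}$. As $\delta$ and $\ve$ are arbitrary, $\E\,\W_p^p(\nu_t,\nu)\ge t^{-1-o(1)}$.\hfill$\Box$

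\section{Proof of Theorem~\ref{limit}}\label{s6}

\subsection{Below the critical dimension}

Suppose $H\le\frac12$. By $\mathbf{(M}_K\mathbf)$, the ergodic stationary sequence $U_j=\int_{j-1}^j(f(X_s)-\nu(f))ds$ satisfies $\E[U_0|\F_{-\infty}]=0$ and $\sum_j\|\cP_0U_j\|_2<\infty$. These are the assumptions of Hannan's central limit theorem \cite{Han}. So $\sqrt t\,\Delta(f)$ converges in law to $\G(f)$, jointly for finitely many bounded $f$. The integral defining the covariance of $\G$ converges by \eqref{cov}. For $H>\frac12$ we use the following lemma instead.

\begin{lem}\label{reduc}
Let $H>\frac12$ and let $f$ be bounded. Then $v\mapsto\nu^{(v)}(f)$ is differentiable at $0$, and its gradient $\chi$ satisfies $\|S_t(f)-\langle\chi,B_t\rangle\|_2=o(t^H)$.
\end{lem}

\begin{proof}
Let $\iota_s=s$ and $\Gamma_u(\ell,v)=P_uf(\ell+\sigma v\iota)$. This is $P_uf(\ell)$ for the drift $b+\sigma v$, which satisfies $\mathbf{(S)}$. By \eqref{tv} and Section~\ref{rot}, $\Gamma_u(\ell,v)\to\nu^{(v)}(f)$ for all $v$, as soon as $\dot\ell_s\to0$ at infinity. By the Borel--Cantelli lemma, $\ell^0$ has this property a.s.

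Fix $\delta>0$. Let $\zeta\in C_c^\infty(\R;[0,1])$ equal $1$ on $[-n,0]$. For large $u$, replace $\iota$ by the element of $\mathcal D$ whose derivative is $\zeta(\cdot-u)$. By \eqref{tv}, this changes $\Gamma_u$ by at most $\delta|v|$ if $n$ is large. By the Cameron--Martin formula, the new function of $v$ has first and second derivatives which are bounded uniformly in $u$ and $\ell$. Call $\chi_{u,\delta}(\ell)$ its gradient at $0$. Then
\begin{equation}\label{tay}
|\Gamma_u(\ell,v)-\Gamma_u(\ell,0)-\langle\chi_{u,\delta}(\ell),v\rangle|\le\delta|v|+C_\delta|v|^2 .
\end{equation}
Let $u\to\infty$. The same inequality holds for $\nu^{(v)}(f)-\nu(f)$, with any cluster point of $\chi_{u,\delta}(\ell)$. Since $\delta$ is arbitrary, $\nu^{(v)}(f)$ is differentiable at $0$, and $\limsup_u|\chi_{u,\delta}(\ell)-\chi|\le\delta$.

With the notation of \eqref{kk} and $v=g'(u)\bar w_0$, we have $\|k-\sigma v\iota\|_{(u)}\lesssim u^{-1}g'(u)|\bar w|_*$. So \eqref{tv} and \eqref{tay} give, for a.e.\ $\vt$,
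\[
\big|g'(u)^{-1}\partial_\vt P_uf(\ell[w^\vt])-\langle\chi_{u,\delta}(\ell[w^\vt]),\hat w_0^\vt\rangle\big|\le(\delta+C/u)|\hat w^\vt|_* .
\]
By \eqref{mp} and dominated convergence, $g'(u)^{-1}\cP_0f(X_u)\to\langle\chi,w_0\rangle$ in $L^2$. Also $g'(u)^{-1}\cP_0(B_u-B_{u-1})\to w_0$ in $L^2$. So the stationary process $U_s=f(X_s)-\nu(f)-\langle\chi,B_s-B_{s-1}\rangle$ satisfies $\|\cP_0U_u\|_2=o(u^{H-3/2})$. The computation in Lemma~\ref{mom}$(a)$ gives $\|\int_0^tU_sds\|_2=o(t^H)$. Finally, $\int_0^t(B_s-B_{s-1})ds-B_t$ is bounded in $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{limit}$(a)$ and $(b)$]
In case $(b)$, put $\G(f)=\langle\chi(f),B_1\rangle$. In both cases $\gamma<D$, $a_t=t^{\bar K-1}$, and the finite-dimensional distributions of $a_t^{-1}\Delta$ converge to those of $\G$. By Lemma~\ref{mom}$(a)$, $\|\G(f)\|_2\lesssim\|f\|_{L^2(\nu)}$.

\smallskip
\noindent\textsc{Step 1} (Reduction to finite rank). Choose $D'\in(\gamma\vee p,D)$, with $D'>2$ if $D>2$. In Section~\ref{constr}, take $2^{J_Q}\le(t\rho_Q)^{1/D'}<2^{J_Q+1}$. Then $I_t^{1/p}=O(t^{-1/D'})=o(a_t)$. Define
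\[
\Pi_n\lambda=\sum_{F\subset\B_n\text{ of side }2^{-n}}\lambda(F)(\nu^F-\nu^{Q_0}).
\]
The measure $\Pi_n\Delta$ has the flux $V^n=\sum_{Q\subset\B_n,\,j\le n}V_{Q,j}$. If $D=2$, the right side of \eqref{V} is $a_t$ times a fixed summable family. If $D>2$, this is true of its second term, and the first terms add up to $O(t^{-1/D'})$. So there are $\delta_n\to0$ such that, for all $n'\ge n$,
\begin{equation}\label{rem}
\limsup_{t\to\infty}a_t^{-1}\big(\nn{V-V^n}+\nn{V^{n'}-V^n}\big)\le\delta_n .
\end{equation}
With probability tending to $1$, $|\Pi_n\Delta|\le\frac12\nu|_{\B_n}$. On this event, go from $\nu_t$ to $\nu+\Pi_n\Delta$ through $\mu_1$ and $\mu_0+\Pi_n\Delta$. The first and last steps cost $o(a_t)$ in $L^p$. The middle one costs at most $C\|V-V^n\|_{L^p(\nu)}$, by Lemma~\ref{bb}.

\smallskip
\noindent\textsc{Step 2} (Linearization). The range of $\Pi_n$ is finite-dimensional, and its elements have bounded densities with respect to $\nu$. We claim that, as $\lambda\to0$ in this space,
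\[
\W_p(\nu+\lambda,\nu)=\|\lambda\|_{-1,p}+o(\|\lambda\|_{TV}).
\]
For $p=1$, this is Kantorovich duality. Let $p>1$. The Hahn--Banach theorem provides a flux of norm $\|\lambda\|_{-1,p}$, so the last assertion of Lemma~\ref{bb} gives the upper bound. Taylor's formula along an optimal coupling gives $\lambda(\varphi)\le\|\nabla\varphi\|_{L^{p'}(\nu)}\W_p+C_\varphi\W_p^{p\wedge2}$. On a finite-dimensional space, finitely many $\varphi$ approximate $\|\cdot\|_{-1,p}$ to any given relative accuracy. This gives the lower bound.

\smallskip
\noindent\textsc{Step 3} (Conclusion). By Steps 1 and 2, for every $\delta>0$,
\[
\lim_{n\to\infty}\limsup_{t\to\infty}\P\big(\big|\W_p(\nu_t,\nu)-\|\Pi_n\Delta\|_{-1,p}\big|>\delta a_t\big)=0 .
\]
For fixed $n$, $a_t^{-1}\Pi_n\Delta$ converges in law to $\Pi_n\G$. By \eqref{rem} and Fatou's lemma, $(\Pi_n\G)$ is a Cauchy sequence in $L^p(\P)$ for the norm $\|\cdot\|_{-1,p}$. Its limit is a version of $\G$. Indeed, $\G(1)=0$, and $\Pi_n\G(\varphi)=\G(\varphi_n)$ with $\varphi_n\to\varphi-\nu^{Q_0}(\varphi)$ in $L^2(\nu)$. This proves the convergence in law.

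In case $(b)$, Lemma~\ref{reduc} lets us replace $a_t^{-1}\Pi_n\Delta$ by $\Pi_n\langle\chi,t^{-H}B_t\rangle$, whose law does not depend on $t$. This gives the announced convergence in probability. The seminorm $\mathsf N$ is finite a.e., hence everywhere, and \eqref{low1} shows that $\mathsf N(v)\ge|\sigma v|/L$. In both cases, Theorem~\ref{order} with an exponent in $(p,D)$ gives the required uniform integrability.
\end{proof}

\subsection{Above the critical dimension}\label{high}

Here $h=\frac1H$, $\gamma=D>2$ and $t^{\bar K-1}=o(r)$, where $r=t^{-1/D}$. We zoom in around a point $x$ by setting $\psi_x=\psi((\cdot-x)/r)$ and
\[
\eta_t^x(\psi)=r^{-d}\nu_t(\psi_x)=r^{-h}\int_0^t\psi_x(X_s)ds .
\]

\begin{lem}\label{pois}
Let $\psi\ge0$ be Lipschitz with compact support. Then $\E\,e^{-\eta^x_t(\psi)}\to e^{-\rho(x)\Lambda(\psi)}$ in $L^1_{\rm loc}(dx)$.
\end{lem}

\begin{proof}
\textsc{Step 1.} Fix a ball $\mathbb B$ and $1<s<n$. Let $q_s$ be the density of $X_s$ given $\F_0$. We claim that, in $L^1(\mathbb B\times\Omega)$,
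\begin{equation}\label{llt}
r^{-d}\,\E\Big[\psi_x(X_s)\exp\Big(-r^{-h}\int_s^n\psi_x(X_u)du\Big)\Big|\F_0\Big]\longrightarrow\Lambda(\psi)q_s(x).
\end{equation}
Both sides are bounded, by $\mathbf{(L}_H\mathbf)$. By $\mathbf{(L}_H\mathbf)$ again, stopping the inner integral at $s+Mr^h$ causes an error $O(M^{1-Hd}+nr^D)$. So it is enough to treat this truncated version, with $\int_0^M$ in \eqref{Lam}.

Freeze $\ell^0$ and extract a single ramp on $[s-\tau,s]$. The density $q(\cdot|Z)$ of $X_s$ given $Z$ is bounded, by \eqref{dens}. The rescaled increments $\beta^r_u=r^{-1}\sigma(\tilde B_{s+r^hu}-\tilde B_s)$, $u\le M$, depend only on $Z$. Since $h>1$, the drift and $\ell^0$ contribute $o(r)$ to the increments of $X$ on this window. Up to $o(1)$, the truncated left side of \eqref{llt} is therefore
\[
\E\int\psi(z)\,q(x+rz|Z)\exp\Big(-\int_0^M\psi(z+\beta^r_u)du\Big)dz .
\]
Translations are continuous in $L^1$, so we may replace $q(x+rz|Z)$ by $q(x|Z)$. The process $\beta^r$ converges in law to $\sigma B$. Its covariance with any fixed $Z_v$ equals its covariance with $\sigma\tilde B_v$. This tends to $0$, because the Wiener kernel of $\beta^r_u$ is bounded in $L^2$ and concentrates at $s$. As the pair $(\beta^r,Z)$ is Gaussian, $\beta^r$ is asymptotically independent of $Z$. This proves \eqref{llt}.

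\smallskip
\textsc{Step 2.} Let $n$ be an integer. For $0\le k<\lfloor t/n\rfloor$, set
\[
Y_k=r^{-h}\int_{kn+1}^{(k+1)n}\psi_x(X_s)ds,\qquad p_k=\E[1-e^{-Y_k}|\F_{kn}].
\]
Then $\E|\eta_t^x(\psi)-\sum Y_k|\lesssim\frac1n+\frac nt$, and $p_k\lesssim n/t$ by $\mathbf{(L}_H\mathbf)$. By the chain rule, $tp_0$ is the integral over $s\in(1,n)$ of the left side of \eqref{llt}. Since $\E q_s=\rho$, Step~1 and the ergodic theorem give
\[
\sum_kp_k\longrightarrow\big(1-\tfrac1n\big)\Lambda(\psi)\rho(x)\quad\text{in }L^1(\mathbb B\times\Omega).
\]
Now $\E\prod_k\big(e^{-Y_k}/(1-p_k)\big)=1$, and $\prod_k(1-p_k)^{-1}=\exp(\sum p_k+O(n/t))$ is bounded. So $\E\,e^{-\sum Y_k}\to\exp(-(1-\frac1n)\Lambda(\psi)\rho(x))$ in $L^1(\mathbb B)$. It remains to let $n\to\infty$.
\end{proof}

The measures $\eta_t^x$ have bounded intensities, so they are tight. Hence every sequence of times tending to infinity has a subsequence along which, for a.e.\ $x$, $\eta_t^x$ converges in law to $\eta^{\rho(x)}$. Here $\eta^a$ denotes a random measure with Laplace functional $e^{-a\Lambda}$. It is enough to prove $(c)$ along such a subsequence.

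By self-similarity, $\Lambda(\lambda^{-h}\psi(\cdot/\lambda))=\lambda^D\Lambda(\psi)$. So $\eta=\eta^1$ exists, and $\eta^a$ is $\lambda^{-h}$ times the image of $\eta$ under $z\mapsto z/\lambda$, with $\lambda=a^{1/D}$. This multiplies transport costs per unit volume by $a^{1-p/D}$. Formula \eqref{Lam} shows that $\eta$ is stationary, has intensity $1$, and is invariant in law under $z\mapsto-z$. It is mixing, because $\Lambda(\psi+\psi'(\cdot+y))\to\Lambda(\psi)+\Lambda(\psi')$ as $|y|\to\infty$.

Finally, we pass to the limit in Lemma~\ref{mom}$(b)$ at a Lebesgue point of $\rho$, noting that $t^{\bar K}r^{d/q-h}\to0$ for $q$ close to $1$. For every $m$, every cube $F$ of side $s\ge1$ and every continuous $f$ with $|f|\le1$, we get
\begin{equation}\label{etamom}
\Big\|\int_Ff\,d\eta-\int_Ff\,dx\Big\|_m\le C_m\,s^{d-D/2}.
\end{equation}

\begin{lem}\label{glue}
For a cube $F$ of side $s$, let $c(s)=s^{-d}\,\E\,\W_p^p\big(\eta|_F,\ \eta(F)s^{-d}\one_Fdx\big)$. Then $\limsup_{s\to\infty}c(s)\le\mathfrak c$.
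\end{lem}

\begin{proof}
Let $\pi$ be a stationary coupling with finite cost $c'$. Replace it by $\E[\pi|\eta]$, which is a function $\pi(\eta)$ of $\eta$ and is therefore ergodic. Then average it with the reflection of $\pi(\check\eta)$, where $\check\eta$ is the reflection of $\eta$ through the origin. The cost is unchanged, and the mean displacement now vanishes. Write $\pi=dy\,\Theta(y,dz)$ and $v(y)=\int(z-y)\Theta(y,dz)$. The field $v$ is stationary, ergodic, centered and $p$-integrable. By the ergodic theorem, $v(\cdot/\epsilon)\to0$ weakly in $L^p(Q_0)$, a.s., as $\epsilon\to0$.

Let $\epsilon=1/s$. Let $\eta_\epsilon$ and $\pi_\epsilon$ be $\epsilon^d$ times the images of $\eta$ and $\pi$ under multiplication by $\epsilon$. Then $\epsilon^pc(s)$ is the mean cost of making $\eta_\epsilon$ uniform on $Q_0$. Fix $M\ge1$ and a smooth $\zeta$ with values in $[0,1]$ and compact support in the interior of $Q_0$. Choose $J$ with $2^{-J}\in[M\epsilon,2M\epsilon)$, and let $E_J$ denote averaging on the dyadic cubes of side $2^{-J}$. We move $\eta_\epsilon|_{Q_0}$ in three parts.
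\begin{itemize}
\item We use the plan $\one_{Q_0}(y)\zeta(z)\pi_\epsilon(dy,dz)$. Its mean cost is at most $c'\epsilon^p$. It produces on $Q_0$ the density $\zeta_\epsilon(y)=\int\zeta(\epsilon z)\Theta(y/\epsilon,dz)$.
\item The rest of $\zeta\eta_\epsilon$ corresponds to displacements of $\pi$ of length at least $c_\zeta/\epsilon$. By stationarity and $c'<\infty$, its mean mass is $o(\epsilon^p)$. We spread it uniformly on $Q_0$.
\item We send $(1-\zeta)\eta_\epsilon$ to $E_J((1-\zeta)\eta_\epsilon)$. The mean cost is at most $C(M\epsilon)^p\int_{Q_0}(1-\zeta)$.
\end{itemize}
Up to an additive constant, the resulting density is
\[
f=(\zeta_\epsilon-\zeta)+(\zeta-E_J\zeta)+E_J\big((1-\zeta)(\eta_\epsilon-dx)\big)=:f_1+f_2+f_3 .
\]
Let $\|f\|_\circ=\sup\{\int_{Q_0}f\varphi:\int_{Q_0}\varphi=0,\ \|\nabla\varphi\|_{L^{p'}(Q_0)}\le1\}$. If $\eta_\epsilon(Q_0)\ge\frac12$, the resulting density is within $\W_p$-distance $C\|f\|_\circ$ of the constant one. This is Lemma~\ref{bb} with $\nu$ replaced by the uniform law. The opposite event has probability $o(\epsilon^p)$ by \eqref{etamom}, and the cost is bounded on it. We now estimate the three terms.

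We have $|\zeta(y+\epsilon u)-\zeta(y)-\epsilon\langle\nabla\zeta(y),u\rangle|\le C_\zeta\epsilon|u|\min(1,\epsilon|u|)$. Hence $\epsilon^{-1}f_1-\langle\nabla\zeta,v(\cdot/\epsilon)\rangle\to0$ in $L^p(\Omega\times Q_0)$. The test functions in $\|\cdot\|_\circ$ form a relatively compact subset of $L^{p'}(Q_0)$. So $\|\langle\nabla\zeta,v(\cdot/\epsilon)\rangle\|_\circ\to0$ a.s. This also holds in $L^p(\P)$, because the ergodic averages of $|v|^p$ are uniformly integrable. Thus $\E\|f_1\|_\circ^p=o(\epsilon^p)$.

The Poincar\'e inequality on the small cubes gives $\|f_2\|_\circ\le C_\zeta(M\epsilon)^2$.

For $f_3$, we use the dyadic fluxes of Section~\ref{constr}, built for the uniform law, together with \eqref{etamom}:
\[
\big(\E\|f_3\|_\circ^p\big)^{1/p}\le C\sum_{j\le J}2^{-j}(2^j\epsilon)^{D/2}\le C\epsilon M^{1-D/2}.
\]
Here $C$ does not depend on $\zeta$. Altogether,
\[
\limsup_{s\to\infty}c(s)^{1/p}\le\Big(c'+CM^p\int_{Q_0}(1-\zeta)\Big)^{1/p}+CM^{1-D/2}.
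\]
Let $\zeta$ increase to $1$, then let $M\to\infty$, and take the infimum over $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{limit}$(c)$]
\textsc{Lower bound.} Choose measurably an optimal coupling of $\nu$ and $\nu_t$. Let $\pi_t^x$ be $r^{-d}$ times its image under $(y,z)\mapsto((y-x)/r,(z-x)/r)$. By Fubini's theorem and Theorem~\ref{order},
\begin{equation}\label{fub}
\int_{\R^d}dx\;\E\int_{Q_0\times\R^d}|y-z|^pd\pi_t^x=r^{-p}\,\E\,\W_p^p(\nu_t,\nu)\le C .
\end{equation}
The same holds with $\R^d\times Q_0$, and with any translate of $Q_0$. Take $x$ uniform in a ball $\mathbb B$ and independent of $X$. The pairs $(x,\pi^x_t)$ are tight for the vague topology. Let $(x,\pi)$ be a limit point along a sequence which realizes the lower limit of \eqref{fub}.

By \eqref{fub}, the pairs with $|y-z|>M$ and one end in a given bounded set have mean mass $O(M^{-p})$. So the marginals pass to the limit. Given $x$, $\pi$ thus couples $\rho(x)dy$ with a copy of $\eta^{\rho(x)}$. Translating $\pi_t^x$ by a fixed vector amounts to moving $x$ by $O(r)$, so $\pi$ is stationary given $x$. By lower semicontinuity of the cost and by scaling,
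\[
\liminf_{t\to\infty} r^{-p}\,\E\,\W_p^p(\nu_t,\nu)\ge\mathfrak c\int_{\mathbb B}\rho^{1-p/D}.
\]
We let $\mathbb B$ increase to $\R^d$. In particular $\mathfrak c<\infty$. By Lemma~\ref{glue} and the trivial bound $c(s)\lesssim s^p$, the function $c$ is then bounded.

\smallskip
\textsc{Upper bound.} Fix $M\ge1$. In Section~\ref{constr}, let $J_Q$ be the largest integer with $2^{J_Q}\le1\vee(M^{-1}(t\rho_Q)^{1/D})$. By \eqref{V}, $\nn V\le CM^{1-D/2}r+o(r)$; the cubes with $t\rho_Q<M^D$ contribute only $o(r)$.

Write $r^{-p}I_t=\int_{\B_t}e_t(x)dx$, where $e_t$ is constant on each cell. Let $F$ be the cell containing $x\in Q$, and let $F'=(F-x)/r$. Then $e_t(x)$ is the mean cost per unit volume of moving $\eta_t^x|_{F'}$ to a multiple of the rescaled measure $\nu^F$. We have the integrable bound $e_t(x)\lesssim M^p\rho_Q^{1-p/D-\ve}$.

For large $t$, the cube $F'$ contains $0$ and its side lies between $M\rho_Q^{-1/D}$ and $2M\rho_Q^{-1/D}$. So $F'$ converges along subsequences. At a Lebesgue point of $\rho$, the rescaled measure $\nu^F$ becomes uniform. The measure $\eta^{\rho(x)}$ a.s.\ does not charge the boundary of a given cube, and $\eta_t^x(F')$ is bounded in $L^2$ by Lemma~\ref{mom}$(b)$. Therefore, for a.e.\ $x$,
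\[
\limsup_{t\to\infty}e_t(x)\le\rho(x)^{1-p/D}\sup\big\{c(s):s\ge M(\rho(x)/\rho_Q)^{1/D}\big\}.
\]
We insert this in \eqref{dec} by Fatou's lemma, and then let $M\to\infty$. Lemma~\ref{glue} and dominated convergence give
\[
\limsup_{t\to\infty}r^{-p}\,\E\,\W_p^p(\nu_t,\nu)\le\mathfrak c\int_{\R^d}\rho^{1-p/D}.
\]
Finally, $\mathfrak c>0$ by the lower bound in Theorem~\ref{order}.
\end{proof}

\end{document}
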